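\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\GD}{G^{\mathrm D}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{Intersections of Odd Polygons: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that for odd $m$ and $n$ the boundaries of a simple $m$-gon and a simple $n$-gon meet in at most $mn-(m+n)+3$ points, which is best possible.
One new geometric lemma produces complete bipartite graphs of disjoint sides, and it reduces the counting in the earlier proofs to two brief cases.
\end{abstract}

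\section{Introduction}

Consider a simple polygon $P$ with $m$ sides and a simple polygon $Q$ with $n$ sides, no side of one overlapping a side of the other.
How many points can their boundaries have in common?
The answer is $mn$ when $m$ and $n$ are even, and $m(n-1)$ when only $n$ is odd~\cite{DMS93}.
The case of two odd polygons stayed open for more than thirty years.

For this case Dillencourt, Mount, and Saalfeld~\cite{DMS93} found examples with $mn-(m+n)+3$ intersections, but their argument for optimality was flawed.
\v{C}ern\'y et al.~\cite{czechs} obtained the upper bound $mn-m-\lceil n/6\rceil$ for $m\ge n$.
Ackerman, Keszegh, and Rote~\cite{AKR22} came within a very large additive constant of the examples (see~\cite[Appendix~A]{Ack26} on a gap in their last step).
The exact answer was found in 2026 by Seo~\cite{Seo26}, with the help of a SAT solver, and by Ackerman~\cite{Ack26}, whose proof needs no computer.

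\begin{theorem}\label{thm:main}
Let $m,n\ge3$ be odd. The boundaries of a simple $m$-gon and a simple $n$-gon have at most $mn-(m+n)+3$ common points, and this bound is attained.
\end{theorem}

The simplest previous proof that we know is by Bakaev~\cite{Bak26}, who shortened Ackerman's argument and extended it to pseudolinear polygons.
Both of these proofs study \emph{gadgets}, certain configurations of two corners, through the eight-side lemma of~\cite{AKR22}.
That lemma sorts gadgets into two types and finds one pair of disjoint sides between any two gadgets of the same type.
Turning these pairs into the exact bound takes a second geometric lemma on shared sides, rules about cuts and separators, two capacity bounds, and an analysis of the ways in which two stars or triangles can overlap.

We ask instead what happens when several gadgets completely cross one fixed gadget.
It turns out that their sides span a complete bipartite graph of disjoint pairs (Lemma~\ref{lem:main}).
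This statement replaces both geometric lemmas, and it is strong enough that the counting needs neither the types nor the machinery just listed.

The framework is not new.
The disjointness graph comes from~\cite{czechs}, and gadgets and their axes come from~\cite{AKR22}.
From~\cite{Ack26} we take the cycle rank with its parity, the transitions graph, and the ideas of selecting two gadgets per leaf and deleting one side per cycle.
The sign argument for Lemma~\ref{lem:gadget} and the simultaneous use of two axes appear in~\cite{Bak26}.
Our contributions are Lemma~\ref{lem:main} and the resulting count.
We do not reprove the pseudolinear theorem of~\cite{Bak26}, or Seo's stronger result that the disjointness graph has at most three components.

\paragraph{Organization.}
Section~\ref{sec:tools} fixes the terminology and proves the known facts that we need, including the lower bound.
The new lemma is the subject of Section~\ref{sec:transverse}, and Section~\ref{sec:optimal} derives the upper bound from it.

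\paragraph{AI Disclosure.}
This paper, including its proofs, was produced by an AI system. No step relies on a computation.

\section{Conventions and basic tools}
\label{sec:tools}

From now on $m$ and $n$ are odd, and $X$ is the number of common points of the boundaries of $P$ and $Q$.

\paragraph{General position.}
We may assume that no three of the $m+n$ vertices are collinear.
To see this, shift all sides of $P$ slightly outwards, or slightly inwards, to get simple $m$-gons $P^+$ and $P^-$.
Two short pieces of $Q$ leave each common point, and each piece runs into the exterior or the interior of $P$.
If the shift is small enough, each piece has its ends on opposite sides of $P^+$ or of $P^-$, respectively.
So one of $P^+,P^-$ is traversed by at least $X$ pieces, and these traversals survive a small generic perturbation of all vertices.
In general position, a side of $P$ and a side of $Q$ either \emph{cross} at an interior point of both or \emph{miss} each other.

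\paragraph{The lower bound.}
The bound is attained as follows (cf.~\cite{DMS93}).
Any side can be replaced by a very thin Z of three sides, each crossing the same sides as the original one.
Start with two triangles that cross six times, and pick two crossing sides $p$ and $q$.
Repeated replacement turns $p$ into a zigzag of $m-2$ sides, giving $2m$ crossings, of which $m-1$ lie on $q$.
Now turn $q$ into a zigzag of $n-2$ sides.
The total is $2m+(m-1)(n-3)=mn-(m+n)+3$.

\paragraph{The disjointness graph.}
The bipartite graph $\GD$ has the $m+n$ sides as its vertices, and joins a side of $P$ to a side of $Q$ when they miss each other.
The line through a side is crossed an even number of times by the other polygon, so it misses one of that polygon's sides.
Hence every connected component of $\GD$ contains sides of both polygons.

Let $c$ be the number of components and let $\mu=|E(\GD)|-(m+n)+c$ be the \emph{cycle rank}, that is, the number of edges outside a spanning forest.
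Cycle rank is additive over components and cannot grow on passing to a subgraph.
We have
\[
X=mn-|E(\GD)|=mn-(m+n)+c-\mu .
\]
Two closed curves cross an even number of times, so $c-\mu$ is odd.
Theorem~\ref{thm:main} therefore follows from
\begin{equation}\label{eq:goal}
c-\mu\le4 .
\end{equation}

\paragraph{Gadgets.}
We call a vertex $v$ of a polygon a \emph{corner}, and write $\Cone(v)$ for the convex cone with apex $v$ spanned by the two sides at $v$.
A \emph{gadget} $(p,p',q,q')$ consists of the sides $p,p'$ at a corner $v$ of $P$ and the sides $q,q'$ at a corner $w$ of $Q$, such that
\begin{itemize}
\item $p$ crosses $q'$ and misses $q$, while $p'$ crosses $q$ and misses $q'$; and
\item $w\in\Cone(v)$ or $v\in\Cone(w)$.
\end{itemize}
The gadget is \emph{double} if both inclusions hold, and \emph{pure} otherwise.
The edges $(p,q)$ and $(p',q')$ of $\GD$ are its \emph{bases}, and the line $vw$ is its \emph{axis}.

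\begin{observation}[\cite{AKR22}]\label{obs:axis}
The axis separates $p$ and $q'$ from $p'$ and $q$.
In particular, it meets each of $\Cone(v)$ and $\Cone(w)$ in a ray.
\end{observation}

\begin{proof}
Say $w\in\Cone(v)$. Then the axis separates $p$ from $p'$.
The sides $q'$ and $q$ start on the axis and cross $p$ and $p'$, respectively.
\end{proof}

\begin{lemma}[\cite{AKR22}]\label{lem:gadget}
If the two sides at a corner lie in different components of $\GD$, then this corner belongs to a gadget.
\end{lemma}

\begin{proof}
Say the corner is $v\in P$.
Choose affine coordinates with origin $v$ so that its sides $p$ and $p'$ lie on the positive $x$-axis and the positive $y$-axis, respectively.
Every side of $Q$ crosses $p$ or $p'$; fix one that it crosses.
Let it give each of its endpoints $(x,y)$ the sign of $y$ if we fixed $p$, and the sign of $-x$ if we fixed $p'$.
The two endpoints get opposite signs.
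As $n$ is odd, some corner $w=(x,y)$ of $Q$ gets different signs from its two sides.
Then $xy>0$, one side $q'$ at $w$ crosses $p$, and the other side $q$ crosses $p'$.

A segment crossing both $p$ and $p'$ ends in the second and fourth quadrants, so $q$ misses $p$ and $q'$ misses $p'$.
If $x,y>0$, then $w\in\Cone(v)$.
If $x,y<0$, then the ray from $w$ through the origin lies between $q$ and $q'$, so $v\in\Cone(w)$.
\end{proof}

\section{Transverse gadgets}
\label{sec:transverse}

Call two gadgets \emph{transverse} if each $P$-side of either one crosses both $Q$-sides of the other.
Transverse gadgets have no side in common.

\begin{lemma}\label{lem:main}
Let $g_1,\dots,g_t$ be gadgets that are all transverse to a gadget $g_0$, and suppose that no two of them share a corner.
Then one can select a base from each of $g_1,\dots,g_t$ so that the selected bases consist of $2t$ distinct sides and induce $K_{t,t}$ in $\GD$.
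\end{lemma}

\begin{proof}
Let $v_0\in P$ and $w_0\in Q$ be the corners of $g_0$, let $z,z'$ be its two crossing points, and let $L$ be its axis.
By symmetry we may assume that $v_0\in\Cone(w_0)$.
Draw $L$ vertically, with $v_0$ above $w_0$, as in Figure~\ref{fig:cuts}.
Denote the triangles $v_0zz'$ and $w_0zz'$ by $\Delta_v$ and $\Delta_w$.
The segment $zz'$ lies in both cones and crosses $L$.
So if $g_0$ is double, the line $zz'$ separates $v_0$ from $w_0$.
If $g_0$ is pure, both cones meet $L$ in upward rays and $v_0$ lies inside $\Delta_w$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85,font=\small,
  pside/.style={blue,thick},qside/.style={red,thick,dashed}]
\begin{scope}
\fill[gray!15] (0,0)--(-1.2,1.5)--(1.2,1.5)--cycle;
\draw[dotted] (0,-0.9)--(0,4.1) node[above]{$L$};
\draw[dotted] (-1.2,1.5)--(1.2,1.5);
\draw[qside] (-3,3.75)--(0,0)--(3,3.75);
\draw[pside] (-3,-0.75)--(0,3)--(3,-0.75);
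\draw[pside] (-3.2,3.5)--(3.2,3.5);
\draw[pside] (-0.9,0.7)--(0.9,0.7);
\draw[qside] (-0.9,2.3)--(0.9,2.3);
\draw[qside] (-3.2,-0.5)--(3.2,-0.5);
\node[right] at (0,-0.1) {$w_0$};
\node[right] at (0,3.1) {$v_0$};
\node[left] at (-1.25,1.5) {$z$};
\node[right] at (1.25,1.5) {$z'$};
\node at (0,-1.4) {(a)};
\end{scope}
\begin{scope}[xshift=8cm]
\fill[gray!15] (0,0)--(-1.6,2.4)--(1.6,2.4)--cycle;
\draw[dotted] (0,-0.9)--(0,4.1) node[above]{$L$};
\draw[dotted] (-1.6,2.4)--(1.6,2.4);
\draw[qside] (-2.5,3.75)--(0,0)--(2.5,3.75);
\draw[pside] (-2.6,2.9)--(0,1.6)--(2.6,2.9);
\draw[pside] (-2.7,3.3)--(2.7,3.3);
\draw[pside] (-0.9,0.8)--(0.9,0.8);
\draw[qside] (-0.9,1.85)--(0.9,1.85);
\node[right] at (0,-0.1) {$w_0$};
\node[right] at (0,1.4) {$v_0$};
\node[left] at (-1.6,2.25) {$z$};
\node[right] at (1.6,2.25) {$z'$};
\node at (0,-1.4) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The gadget $g_0$ and possible positions of cuts, drawn horizontally. Sides of $P$ are solid, sides of $Q$ are dashed, and $\Delta_w$ is shaded.
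(a)~A double gadget with its four kinds of cuts.
(b)~A pure gadget with an inner $P$-cut, a $Q$-cut inside $\Delta_w$, and an outer $P$-cut.}
\label{fig:cuts}
\end{figure}

A \emph{$P$-cut} is a side of $P$ that crosses both sides at $w_0$, and a \emph{$Q$-cut} is a side of $Q$ that crosses both sides at $v_0$.
A cut $x$ meets the corresponding cone in a segment, its \emph{chord}, which crosses $L$ and cuts a triangle $T(x)$ off the cone.
Since $P$ and $Q$ are simple, we have the following three facts.
\begin{itemize}
\item[(T1)] The triangles of two cuts from the same polygon are nested.
\item[(T2)] If $x$ and $y$ are cuts from different polygons, then $y$ can meet the boundary of $T(x)$ only on $x$.
Thus if $y$ misses $x$, it lies entirely inside or entirely outside $T(x)$.
If $y$ crosses the chord of $x$, exactly one endpoint of $y$ lies in $T(x)$.
\item[(T3)] A $P$-cut $x$ avoids the path $zv_0z'$, which lies in $\Cone(w_0)$.
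If $T(x)$ contains this path, we call $x$ \emph{outer}; then $x$ misses $\Delta_w$ and meets $L$ above $v_0$.
Otherwise $x$ is \emph{inner}; then its chord lies in $\Delta_w\setminus zz'$ and meets $L$ below $v_0$.
When $g_0$ is double, $Q$-cuts are classified symmetrically, using the path $zw_0z'$.
\end{itemize}

Let $g=(p,p',q,q')$ be transverse to $g_0$, with corners $v\in P$ and $w\in Q$.
All four of its sides are cuts.
By Observation~\ref{obs:axis} applied to $g$, we can name them so that
\begin{equation}\label{eq:order}
\text{on $L$, both $p$ and $q'$ are above both $p'$ and $q$.}
\end{equation}

\medskip\noindent\textbf{Step 1: $g_0$ is pure.}
(This is also part of the eight-side lemma~\cite[Lemma~7]{AKR22}.)
Suppose that $g_0$ is double.
Going up along $L$ we meet the outer $Q$-cuts, the inner $P$-cuts, the inner $Q$-cuts and the outer $P$-cuts, in this order.
By~\eqref{eq:order}, $p'$ and $q'$ are inner and at least one of $p,q$ is outer.
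By symmetry let $q$ be outer, so that every inner cut meets $L$ inside $T(q)$.

If $p$ were inner, then (T2) would give $p\subset T(q)\subset\Cone(v_0)$.
The point $p\cap q'$ would lie on the chord of $q'$, hence in $\Delta_v\subset\Cone(w_0)$, hence on the chord of $p$.
But the line $zz'$ separates these two chords.

So $p$ is outer as well.
By (T2) it lies outside $T(q)$, and so does its endpoint $v$.
The side $p'$ runs from $v$ into $T(q)$, and must enter through $q$.
Thus the line of $q$ separates $v$ from the interior of $T(q)$, which meets $q'$.
It follows that $v\notin\Cone(w)$.
Symmetrically $w\notin\Cone(v)$, which is impossible in a gadget.

\medskip\noindent\textbf{Step 2: $p$ is outer and $q\subset\Delta_w$.}
As $g_0$ is pure, every $Q$-cut meets $L$ above $v_0$.
By~\eqref{eq:order}, $p$ meets $L$ above $q$, so $p$ is outer, and (T2) gives $q\subset T(p)\subset\Cone(w_0)$.
The sides at $v_0$ leave this cone at $z$ and $z'$, so $q$ crosses the segments $v_0z$ and $v_0z'$.
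Consequently $q$ has points inside $\Delta_w$ and avoids $zz'$, the third side of $\Delta_v$.
It also avoids $w_0z$ and $w_0z'$, because $Q$ is simple.
Hence $q\subset\Delta_w$.

From each $g_i$ we select the base $(p_i,q_i)$ that plays the role of $(p,q)$.
Outer $P$-cuts miss $\Delta_w$, so $p_i$ misses $q_j$ for all $i$ and $j$.

\medskip\noindent\textbf{Step 3: the selected sides are distinct.}
The side $p'$ crosses $q$, so it is inner.
Therefore $p'$ meets $L$ below $v_0$, while $q'$ meets $L$ above $v_0$.
By (T2), $p'$ lies outside $T(q')$ and $q'$ lies outside $T(p')$.

Since $q\subset\Cone(w_0)$, the side $q$ crosses the chord of $p'$.
We claim that, likewise, $p$ crosses the chord of $q'$.
Indeed, $q'$ starts at $w\in T(p)$ and can leave $T(p)$ only through $p$, so $p\cap q'$ lies on the chord of $p$.
That chord lies in $\Cone(v_0)$: the point $w_0$ is in the opposite cone, so the sides at $w_0$ enter $\Cone(v_0)$ at $z$ and $z'$ and stay there.
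This proves the claim.
By (T2),
\[
\text{$v$ is the only endpoint of $p$ outside $T(q')$, and $w$ is the only endpoint of $q$ outside $T(p')$.}
\]

Suppose that $p_i=p_j$. By (T1) we may assume that $T(q'_i)\subseteq T(q'_j)$.
Then the $P$-corner of $g_j$ is an endpoint of $p_i$ outside $T(q'_i)$, so it is the $P$-corner of $g_i$, and $i=j$.
In the same way, $q_i=q_j$ implies $i=j$.
\end{proof}

\section{The upper bound $X\le mn-(m+n)+3$}
\label{sec:optimal}

We prove~\eqref{eq:goal}. Suppose for a contradiction that $\mu\le c-5$; in particular $c\ge5$.

\paragraph{The transitions graph.}
Let $H$ be the graph whose nodes are the components of $\GD$, in which $U\ne V$ are adjacent if some gadget has one base in $U$ and the other in $V$.
Such a gadget is said to lie \emph{on} $UV$.
A walk around $P$ visits every component, so $H$ is connected by Lemma~\ref{lem:gadget}.
Gadgets on different edges of $H$ share no corner, since the two sides at a corner determine the edge.
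Gadgets on disjoint edges are transverse, since sides of $P$ and $Q$ from different components cross.

\medskip\noindent\textbf{Case 1. $H$ has two disjoint edges $UV$ and $U'V'$.}
Take gadgets $g$ and $g'$ on them.
No edge of $H$ is disjoint from both: a gadget on such an edge could serve as $g_0$ in Lemma~\ref{lem:main}, and $\GD$ would have an edge between a base of $g$ and a base of $g'$.
So for each of the other $c-4$ nodes we can choose an edge joining it to one of $U,V,U',V'$, and a gadget on that edge.
Say $s$ of these edges go to $U$ or $V$, and $t$ of them go to $U'$ or $V'$.

The former $s$ gadgets and $g$ are all transverse to $g'$.
By Lemma~\ref{lem:main}, $U$ or $V$ contains $K_{s+1,s+1}$, whose cycle rank is $s^2$.
Similarly, $U'$ or $V'$ contains $K_{t+1,t+1}$.
Hence $\mu\ge s^2+t^2\ge s+t=c-4$, a contradiction.

\medskip\noindent\textbf{Case 2. Every two edges of $H$ meet.}
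Then $H$ is a star; let $U$ be its center.
For a leaf $V$, each polygon has at least two corners with exactly one side in $V$.
By Lemma~\ref{lem:gadget}, the gadgets on $UV$ form a bipartite graph on these corners without isolated vertices.
Both classes have at least two elements, so this graph has two disjoint edges.
Choosing them for every leaf, we get $2(c-1)$ gadgets, no two of which share a corner.
In particular, each side belongs to at most two of them.

Delete from $\GD$ one endpoint of every edge outside a spanning forest.
What remains is an induced forest $F$, and at least $2(c-1)-2\mu\ge8$ of the chosen gadgets \emph{survive}, meaning that all four of their sides are in $F$.
Root every tree of $F$.
Among the $U$-bases of the survivors, take one whose upper endpoint $x$ is deepest, and let $g$ be its gadget.

At most one other survivor lies on the same edge of $H$ as $g$.
At most one survivor is transverse to $g$, since otherwise Lemma~\ref{lem:main} gives a $4$-cycle in $F$.
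Let $h$ be any of the remaining survivors other than $g$.
Some side $y$ of $h$ is adjacent in $F$ to a side of $g$.
As $U$ is the only component that meets both gadgets, these two sides belong to their $U$-bases.
By the choice of $x$, the side $y$ is at most one level deeper than $x$.
So $y$ is $x$, the parent of $x$, or a child of $x$, and in the last case the $U$-base of $h$ must be $(x,y)$.
Thus $h$ contains $x$ or its parent.
At most four chosen gadgets do so, and $g$ is one of them.
Altogether there are at most $1+1+4=6$ survivors, a contradiction.

\medskip
This proves~\eqref{eq:goal}, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{9}

\bibitem{Ack26}
E.~Ackerman.
Intersections of odd polygons revisited.
arXiv:2611.24343, 2026.

\bibitem{AKR22}
E.~Ackerman, B.~Keszegh, and G.~Rote.
An almost optimal bound on the number of intersections of two simple polygons.
\emph{Discrete Comput. Geom.}, 68(4):1049--1077, 2022.

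\bibitem{Bak26}
E.~Bakaev.
The maximum number of intersections of two pseudolinear polygons.
arXiv:2611.37919, 2026.

\bibitem{czechs}
J.~\v{C}ern\'y, J.~K\'ara, D.~Kr\'al', P.~Podbrdsk\'y, M.~Sot\'akov\'a, and R.~\v{S}\'amal.
On the number of intersections of two polygons.
\emph{Comment. Math. Univ. Carolin.}, 44(2):217--228, 2003.

\bibitem{DMS93}
M.~B. Dillencourt, D.~M. Mount, and A.~Saalfeld.
On the maximum number of intersections of two polyhedra in 2 and 3 dimensions.
In \emph{Proc. 5th Canadian Conference on Computational Geometry}, 1993.

\bibitem{Seo26}
J.~Y. Seo.
Computer-assisted proof of Theorem~\ref{thm:main}, 2026.
Cited as described in~\cite{Ack26,Bak26}.

\end{thebibliography}

\end{document}
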